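\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\rM}{\mathrm M}
\newcommand{\rS}{\mathrm S}
\newcommand{\rE}{\mathrm E}
\newcommand{\rP}{\mathrm P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Sharp Bounds for Products of\\ Vector Valued Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

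\begin{document}
\maketitle

{\small\noindent\textbf{Abstract:}
We determine the span of the products of vector valued Hecke translates of two level~$1$ Eisenstein series of fixed weights $l$ and $k-l$. This corrects a theorem of Westerholt-Raum and extends it to factors of weight~$2$. For $l\ne k/2$ we then find how large the Hecke indices must be in level~$N$. Indices up to $kN^2/12$ suffice, and this is optimal up to a factor that depends only on the number of primes dividing~$N$. If a single index is to suffice, the least one is $(kN)^{\Theta(\log\log kN)}$.

\smallskip\noindent
\textbf{Keywords:} vector valued Hecke operators, Sturm bounds, quadratic twists, large sieve.\\
\textbf{MSC Primary:} 11F11. \textbf{Secondary:} 11F25, 11F67, 11N36.\par}

\section*{Introduction}

Rankin~\cite{Ran} evaluated the Petersson product of a Hecke eigenform with $E_lE_{k-l}$ as a product of two critical $L$-values. Together with the theory of periods~\cite{KZ}, his formula shows that $E_k$ and these products span all modular forms of weight~$k$ and level~$1$ as $l$ varies. There are analogues in higher level~\cite{BG,KM,DN}. Westerholt-Raum~\cite{WR} took a different route. He fixed both weights, kept the two Eisenstein series of level~$1$, and moved them by vector valued Hecke operators. We determine what his products span, and how large the indices of the Hecke operators have to be.

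Throughout, $2\le l\le m$ are even integers and $k=l+m$. A \emph{type} is a finite dimensional complex representation~$\rho$ of $\SL(\Z)$ whose kernel is a congruence subgroup. We write $\rM_k(\rho)=\rE_k(\rho)\oplus\rS_k(\rho)$ for the decomposition of the modular forms of type~$\rho$ into Eisenstein series and cusp forms. Let $\Delta_n$ represent the integral matrices of determinant~$n$ modulo $\SL(\Z)$ on the left, and let $\rho_{T_n}$ be the permutation representation on~$\Delta_n$. The vector valued Hecke operator of~\cite{WR} gives
\[
T_nE_w=(E_w|\alpha)_{\alpha\in\Delta_n}\in\rM_w(\rho_{T_n})\qquad(w\ge4).
\]
In weight~$2$, we let $E_2$ be the nonholomorphic Eisenstein series and put $T_nE_2=(E_2|\alpha-E_2)_\alpha$, which is holomorphic. Set
\[
\rP_{n,n'}(\rho)=\big\{\phi(T_nE_l\otimes T_{n'}E_m)\,:\,\phi\in\operatorname{Hom}(\rho_{T_n}\otimes\rho_{T_{n'}},\rho)\big\}.
\]
The main theorem of~\cite{WR} asserts that for $l\ge4$ and every type~$\rho$,
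\begin{equation}\label{eq:WR}
\rM_k(\rho)=\rE_k(\rho)+\sum_{n,n'}\rP_{n,n'}(\rho).
\end{equation}
The remarks following it leave three matters open: the range of $n$ and $n'$, factors of weight~$2$, and the need for the summand $\rE_k(\rho)$.

Our first theorem settles the last two, and shows that~\eqref{eq:WR} needs a hypothesis. Let $\Gamma[N]$ be the group of matrices in $\SL(\Z)$ that are scalar modulo~$N$. Let $\rho^+\subseteq\rho$ consist of the vectors fixed by some $\Gamma[N]$. Let $\rE_k^\circ(\rho)\subseteq\rE_k(\rho)$ consist of the series whose constant term is fixed by some $\Gamma_0(N)$.

\begin{maintheorem}\label{thm:span}
For every type $\rho$ we have\/ $\sum_{n,n'}\rP_{n,n'}(\rho)=\rE_k^\circ(\rho)\oplus\rS_k(\rho^+)$.
\end{maintheorem}

Call a set of pairs $(n,n')$ \emph{sufficient in level~$N$} if~\eqref{eq:WR}, with the sum restricted to these pairs, holds for all types that are trivial on~$\Gamma[N]$. Let $X(k,l,N)$ be the least $X\ge0$ for which the pairs with $n,n'\le X$ are sufficient. Let $N_0(k,l,N)$ be the least~$n$ for which the single pair $(n,n)$ is sufficient. We write $\omega(N)$ for the number of prime divisors of~$N$.

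\begin{maintheorem}\label{thm:range}
Let $l\ne k/2$ and $(l,N)\ne(2,1)$. Then the pairs $(nN,nN)$ with $1\le n\le kN/12$ are sufficient in level~$N$. If\/ $\rS_k(\Gamma[N])\ne0$, then with an absolute constant~$C$ we have
\[
\frac{kN^2}{C^{\,\omega(N)+1}}\;\le\;X(k,l,N)\;\le\;\frac{kN^2}{12}.
\]
\end{maintheorem}

\begin{maintheorem}\label{thm:single}
There are absolute constants $c,C>0$ such that for $l\ne k/2$ and $kN\ge C$,
\[
(kN)^{c\log\log kN}\;\le\;N_0(k,l,N)\;\le\;(kN)^{C\log\log kN}.
\]
\end{maintheorem}

\begin{remark}
(1) By Theorem~\ref{thm:span}, equation~\eqref{eq:WR} holds exactly when $\rS_k(\rho)=\rS_k(\rho^+)$. This fails for a type of level~$12$, see Section~\ref{ssec:examples}. The argument in~\cite{WR} takes a square root of an even Dirichlet character, and such a root need not exist.

(2) If $\rho$ is trivial on $\Gamma(N)$, then $\rho^+$ is trivial on $\Gamma[2N]$, since all $\Gamma[M]$ with $2N\mid M$ have the same image modulo~$N$. So Theorems~\ref{thm:range} and~\ref{thm:single} apply to every cusp form that the products can reach.

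(3) Theorem~\ref{thm:range} gives $X\asymp kN^2$ for $N=1$ and for prime powers, and $X=kN^{2-o(1)}$ in general. If $(l,N)=(2,1)$, the case $N=2$ yields $X\le k/3$.
\end{remark}

\subsubsection*{Earlier bounds}

We know of no previous explicit range in~\eqref{eq:WR} for general types. The closest result is due to Raum and Xia~\cite{RX}. They admit \emph{all} Eisenstein series of an auxiliary level, and thereby reach all types. For $l\ne k/2$ their auxiliary level is about $kN^3/12$. The factors in Theorem~\ref{thm:range} come from level~$1$ and have level at most $kN^2/12$, but several levels are used. Theorem~\ref{thm:single} shows that, for such factors, no single level of polynomial size will do.

\subsubsection*{The central case}

For $l=k/2\ge4$ both lower bounds remain valid. The upper bound of Theorem~\ref{thm:range} is then false, already for $k=8$ and $N=5$. In its place we prove $X\le kN^2D_0^2/12$, where $D_0$ bounds the first quadratic twist with nonzero central value (Proposition~\ref{prop:central}). We do not determine the true size of $X$ or $N_0$ in this case.

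\subsubsection*{Method of proof}

As in~\cite{WR}, we pass from a cusp form orthogonal to all products to newforms, and apply Rankin's formula. The upper bound in Theorem~\ref{thm:range} rests on a Sturm bound for the whole noncommutative Hecke algebra of $\Gamma(N)$. We obtain it from a theta kernel of the kind introduced by Zagier~\cite{Zag} and Oda~\cite{Oda}. The Sturm bound for classical Hecke operators was used for a similar purpose in~\cite{RX}.

For Theorem~\ref{thm:single} we show that a cusp form is determined by the twists of one noncentral $L$-value by the quadratic characters of one well chosen modulus. Ni~\cite{Ni} proved such a statement in level~$1$ with infinitely many twists. To choose the modulus we adapt Linnik's large sieve argument for the least quadratic nonresidue, and we combine it with a mean value estimate in the style of Duke and Kowalski~\cite{DK}. Both lower bounds come from counting orbits on pairs of points of a projective line.

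\section{Preliminaries}

\subsection{Classical modular forms}

All modular forms have even weight and belong to congruence subgroups. We write $q=e^{2\pi i\tau}$ and denote Fourier coefficients by $a_f(n)$. Put $\sigma_s(n)=\sum_{d\mid n}d^s$ and $\psi(n)=\#\PP^1(\Z/n)$, and let $\varphi$ be Euler's function. Implied constants are absolute unless we say otherwise.

In weight~$w$ we set $f|\alpha=\det(\alpha)^{w/2}(c\tau+d)^{-w}f(\alpha\tau)$. If $\alpha$ is integral of determinant $n>0$, we call $f|\alpha$ a \emph{translate of determinant~$n$}. The Petersson product is divided by the index of the group. Thus $\langle f|\alpha,g\rangle=\langle f,g|\alpha^\#\rangle$, where $\alpha^\#$ is the adjugate of~$\alpha$.

Let $\chi$ and $\epsilon$ be Dirichlet characters modulo~$M$, not necessarily primitive. Write $\chi(n)=\sum_{b\bmod M}\hat\chi(b)e^{2\pi inb/M}$. For $F\in\rM_w(\Gamma_0(M^2),\epsilon)$ we have
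\begin{equation}\label{eq:twist}
F_\chi:=\sum_{n\ge0}\chi(n)a_F(n)q^n=\sum_{b\bmod M}\hat\chi(b)\,F(\tau+b/M)\in\rM_w(\Gamma_0(M^2),\epsilon\chi^2).
\end{equation}
The usual proof \cite[Proposition~3.64]{Sh71} applies, since it needs only $\hat\chi(bd)=\overline\chi(d)\hat\chi(b)$ for units~$d$. For the principal character we write $F^{[M]}$ instead of~$F_\chi$.

Let $\cH(N)$ be the set of normalized newforms of weight~$k$, trivial character, and level dividing~$N^2$. For $h\in\cH(N)$ put $L(h,\chi,s)=\sum\chi(n)a_h(n)n^{-s}$. Friedberg and Hoffstein \cite[Theorem~B]{FH} proved that if some quadratic twist of~$h$ has root number~$1$, then some quadratic twist has nonzero central value. The hypothesis always holds: twisting a newform of level~$N'$ by $\chi_D$ with $(D,N')=1$ multiplies the root number by $\chi_D(-N')$, which takes both signs. By Deligne's bound, removing Euler factors creates no zero at $k/2$. So there is a fundamental discriminant~$D$, possibly $1$, such that
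\begin{equation}\label{eq:FH}
L(h,\chi,k/2)\ne0\quad\text{for every character $\chi$ induced by $\chi_D$.}
\end{equation}

\subsection{Vector valued modular forms}

Let $\cV_w(n)$ be the span of the components of $T_nE_w$. Let $\cP(n,n')$ be the span of $\cV_l(n)\cdot\cV_m(n')$, and put $\cP(n)=\cP(n,n)$.

\begin{lemma}\label{la:scalar}
Let $\cN$ be a set of pairs and $\cP_\cN=\sum_{\cN}\cP(n,n')$. Then $\sum_\cN\rP_{n,n'}(\rho)$ consists of the forms in $\rM_k(\rho)$ whose components lie in~$\cP_\cN$. The set $\cN$ is sufficient in level~$N$ if and only if no nonzero $f\in\rS_k(\Gamma[N])$ is orthogonal to~$\cP_\cN$. In that case $\dim\rS_k(\Gamma[N])\le\dim\cP_\cN^{\Gamma[N]}$.
\end{lemma}

\begin{proof}
A modular form of type~$\rho$ is the same as an equivariant map from $\rho^\vee$ to scalar valued forms. In this way the forms $T_nE_l\otimes T_{n'}E_m$ give a surjection $\bigoplus_\cN(\rho_{T_n}\otimes\rho_{T_{n'}})^\vee\to\cP_\cN$. By complete reducibility every map $\rho^\vee\to\cP_\cN$ lifts along it. This is the first claim.

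Taking for $\rho$ the regular representation of $\SL(\Z)/\Gamma[N]$, we see that $\cN$ is sufficient exactly when $\cP_\cN^{\Gamma[N]}$ projects onto $\rS_k(\Gamma[N])$. Averaging over $\Gamma[N]$ does not change Petersson products with~$f$, so the other claims follow.
\end{proof}

We also need the Sturm bound: if $F\in\rM_k(\rho)$ has no Fourier term of exponent at most $k/12$, then $F=0$. Indeed, let $f$ be a component and $r$ the index of $\ker\rho$. The product of the $f|\gamma$ over $\gamma\in\ker\rho\backslash\SL(\Z)$ has level~$1$, weight~$kr$, and order greater than $kr/12$ at infinity.

\section{Vector Valued Hecke Operators}

\subsection{A Sturm bound for translates}

An integral matrix is called primitive if its entries are coprime.

\begin{lemma}\label{la:coset}
If $\alpha$ and $\beta$ are primitive of determinant $n>0$ and $\alpha\equiv\beta\pmod N$, then $\beta\in\Gamma(N)\alpha\Gamma(N)$.
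\end{lemma}

\begin{proof}
By the elementary divisor theorem we may assume $\alpha=\mat100n$. Let $K$ be the closure of $\Gamma(N)$ in $\SL(\hat\Z)$. We claim that $\beta=\kappa_1\alpha\kappa_2$ with $\kappa_i\in K$. At primes $p\nmid N$ this is again the elementary divisor theorem. At $p\mid N$ it follows from
\[
\beta=\mat abcd=\mat a0c{1/a}\,\alpha\,\mat1{b/a}01.
\]
Choose $\gamma\in\Gamma(N)$ so close to $\kappa_2$ that $\alpha\kappa_2\gamma^{-1}\alpha^{-1}\in K$. Then $\beta\gamma^{-1}\alpha^{-1}$ is a rational matrix in~$K$, so it lies in $\Gamma(N)$.
\end{proof}

For a matrix $\mu$ modulo~$N$, define an operator on $\rM_w(\Gamma(N))$ by $g|T_{\mu,n}=\sum g|\alpha$. Here $\alpha$ runs over the integral matrices $\alpha\equiv\mu$ of determinant~$n$, modulo $\Gamma(N)$ on the left.

\begin{proposition}\label{prop:sturm}
Let $k\ge6$ and $f,g\in\rS_k(\Gamma(N))$. If $f$ is orthogonal to all translates of~$g$ of determinant at most $kN/12$, then it is orthogonal to all translates of~$g$.
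\end{proposition}

\begin{proof}
We use the following case of Vign\'eras' theorem~\cite{Vig}; the vector valued form is in \cite[Theorem~2.1]{ABMP}. Let $Q$ be a nondegenerate integral quadratic form on a lattice $\Lambda$ of rank~$4$. Let $\Phi$ be a $C^2$ function on $\Lambda\otimes\R$, homogeneous of degree $k-2$ and annihilated by the Laplace operator of~$Q$. Assume that $\Phi e^{-2\pi Q}$, its derivatives of order at most~$2$, and its products with polynomials of degree at most~$2$ lie in $L^1\cap L^2$. Then the series $\Theta_\mu=\sum_{\alpha\in\mu}\Phi(\alpha)q^{Q(\alpha)}$, for $\mu\in\Lambda^\vee/\Lambda$, transform with weight~$k$ under the Weil representation of~$\Lambda$.

Take $\Lambda=N\,\mathrm{Mat}_2(\Z)$ and $Q=\det/N$, so that $\Lambda^\vee=\mathrm{Mat}_2(\Z)$. Fix $z,z'$ in the upper half plane. For real $\alpha=\mat abcd$ put $\ell(\alpha)=az+b-\overline{z'}(cz+d)$ and
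\[
\Phi(\alpha)=\det(\alpha)^{k-1}\ell(\alpha)^{-k}\ \text{ if }\det\alpha>0,\qquad\Phi(\alpha)=0\ \text{ otherwise.}
\]
We check the hypotheses, with constants depending on $k,N,z,z'$. The Laplace operator is a multiple of $\square=\partial_a\partial_d-\partial_b\partial_c$. It annihilates $\ell^{-k}$, and Euler's identity gives
\[
\square\big({\det}^{j}\ell^{-k}\big)=j(j+1-k)\,{\det}^{j-1}\ell^{-k},
\]
which vanishes for $j=k-1$. If $z=z'=i$, then $|\ell(\alpha)|^2=\|\alpha\|^2+2\det\alpha$. Multiplying $\alpha$ on both sides by elements of $\SL(\R)$, we get $|\ell(\alpha)|\gg\|\alpha\|$ on $\det\alpha\ge0$ in general. Hence $\Phi$ is $C^2$, and the functions to be tested are bounded, supported on $Q\ge0$, and $O(\|\alpha\|^{2-k}e^{-\pi Q(\alpha)})$. The region $\|\alpha\|\le R$, $j\le Q\le j+1$ has volume $O(R^2)$ uniformly in~$j$. As $k>4$, the functions are integrable.

Let $(e_i)$ be an orthonormal basis of $\rS_k(\Gamma(N))$. For an endomorphism $T$ of this space put $K_T(z,z')=\sum_i(e_i|T)(z)\overline{e_i(z')}$. The classical formula for the Bergman kernel says that $\sum_{\gamma\in\Gamma(N)}\ell(\gamma)^{-k}=c_0K_{\mathrm{id}}(z,z')$ with a constant $c_0\ne0$. Since $(z-\overline{z'})^{-k}|\alpha=\det(\alpha)^{k/2}\ell(\alpha)^{-k}$, we obtain
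\[
\Theta_\mu=c_0\sum_{n\ge1}n^{k/2-1}K_{T_{\mu,n}}(z,z')\,q^{n/N}.
\]
The functionals $T\mapsto K_T(z,z')$ have no common kernel, so $T\mapsto\langle g|T,f\rangle$ is a finite linear combination of them. Therefore the series
\[
\sum_{n\ge1}n^{k/2-1}\langle g|T_{\mu,n},f\rangle\,q^{n/N}
\]
are the components of a vector valued modular form of weight~$k$. By hypothesis and the Sturm bound it vanishes.

We now show $\langle g|\alpha,f\rangle=0$ by induction on $n=\det\alpha$. An imprimitive matrix acts like one of smaller determinant. So let $\alpha$ be primitive, with class~$\mu$. In the sum $\langle g|T_{\mu,n},f\rangle=0$, the imprimitive matrices contribute zero. Each primitive one contributes $\langle g|\alpha,f\rangle$ by Lemma~\ref{la:coset}.
\end{proof}

\subsection{Passing to newforms}

\begin{proposition}\label{prop:newforms}
Let $0\ne f\in\rS_k(\Gamma[N])$.
\begin{enumerate}
\item The span of the translates of~$f$ of determinant dividing~$N^5$ contains a nonzero linear combination of the forms $h^{[N]}$, $h\in\cH(N)$.
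\item The span of all translates of~$f$ contains $h^{[N]}$ for some $h\in\cH(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrices that are diagonal modulo~$N$ act on $\rS_k(\Gamma[N])$ through the quotient of $(\Z/N)^\times$ by its $2$-torsion. Let $f_1$ be a nonzero eigencomponent of~$f$. Its character is trivial on the $2$-torsion, so it equals $\delta^2$ for a character $\delta$ modulo~$N$. Then $f_2(\tau)=f_1(N\tau)$ lies in $\rS_k(\Gamma_0(N^2),\delta^2)$.

By newform theory~\cite{Li}, $f_2(\tau)=\sum_{t\mid N^2}G_t(t\tau)$, where each $G_t$ is a linear combination of newforms in $\rS_k(\Gamma_0(N^2),\delta^2)$. Choose the least~$t$ with $G_t\ne0$. If $(n,N)=1$, every divisor of $N^2$ that divides $tn$ divides~$t$. Hence $a_{f_2}(tn)=a_{G_t}(n)$, and
\[
F:=(G_t)_{\overline\delta}=\sum_n\overline\delta(n)a_{f_2}(tn)q^n.
\]
The right hand side is a linear combination of the forms $f_2|\mat1j0t\mat Nb0N$. These come from translates of~$f$ of determinant $N^3t$.

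By~\eqref{eq:twist}, the twist by $\overline\delta$ of each newform in $G_t$ lies in $\rS_k(\Gamma_0(N^2))$. It is normalized, supported on indices prime to~$N$, and an eigenform of the Hecke operators prime to~$N$. So it equals $h^{[N]}$ for some $h\in\cH(N)$. By strong multiplicity one, distinct newforms give distinct systems of eigenvalues. Thus $F\ne0$, which proves~(1). For~(2), apply to~$F$ a polynomial in the Hecke operators that isolates one term.
\end{proof}

\section{Vector Valued Eisenstein Series}

\subsection{Functions on the projective line}

Let $\mathcal C(n)$ be the space of functions on $\PP^1(\Z/n)$. For $\xi\in\mathcal C(n)$ and even $w\ge2$ put
\[
E_{w,\xi}=\frac12\sum_{(c,d)=1}\xi(c:d)\,(c\tau+d)^{-w},
\]
with Hecke summation if $w=2$. The constant terms of $E_{w,\xi}$ at the cusps are the values of~$\xi$. For $w=2$ there is also a multiple of $1/\operatorname{Im}\tau$, which vanishes exactly when $\xi$ has mean zero.

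\begin{lemma}\label{la:line}
The translates of $E_w$ of determinant~$n$ span $\{E_{w,\xi}:\xi\in\mathcal C(n)\}$, and $\cV_w(n)$ consists of the holomorphic elements of this space. In particular, $\cV_w(n)\subseteq\rM_w(\Gamma[n])$, and $\cV_w(n)|\alpha\subseteq\cV_w(n')$ for integral $\alpha$ whenever $n\det\alpha$ divides~$n'$.
\end{lemma}

\begin{proof}
Up to a nonzero constant, $E_w|\alpha$ is the sum of $(c\tau+d)^{-w}$ over the nonzero vectors of $\Lambda=\Z^2\alpha$. So it is a multiple of $E_{w,\xi_\Lambda}$, where $\xi_\Lambda(x)$ is the $(-w)$th power of the order of~$x$ in $\Z^2/\Lambda$. Clearly $\xi_\Lambda\in\mathcal C(n)$.

For $y\in\PP^1(\Z/n)$ let $\Lambda_y=\Z y+n\Z^2$. The matrix $(\xi_{\Lambda_y}(x))_{x,y}$ is the tensor product of the corresponding matrices for the prime powers $p^e\,\|\,n$. Each of these has diagonal entries~$1$. At most $p^j$ points have order~$p^j$, so the other entries of a column add up to at most $\sum_{j=1}^ep^{j(1-w)}<1$. The matrix is therefore invertible, which gives the first claim. In weight~$2$, a combination $\sum c_\alpha E_2|\alpha$ is holomorphic exactly when $\sum c_\alpha=0$. The remaining claims follow.
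\end{proof}

\subsection{A particular product}

Let $\chi$ be a real Dirichlet character modulo~$M$, where $M>1$ if $l=2$. Let $E_m^\infty$ be the series $E_{m,\xi}$ for the indicator function $\xi$ of $(0:1)\in\PP^1(\Z/M^2)$. Define $(E_l)_\chi$ by the finite sum in~\eqref{eq:twist}, and put
\[
P_\chi(\tau)=(E_l)_\chi(\tau/M)\;E_m^\infty(\tau/M).
\]
The first factor is a combination of the $E_l((\tau+b)/M)$. If $l=2$, its coefficients add up to $\chi(0)=0$. So it lies in $\cV_l(M)$.

By M\"obius inversion, the second factor is a combination of the $E_m(t\tau/M)$ with $t\mid M^2$. If $t/M=a/b$ in lowest terms, then $ab\mid M$. By Lemma~\ref{la:line}, this factor lies in $\cV_m(M)+\mathbb CE_m$. In particular,
\begin{equation}\label{eq:Pchi}
P_\chi\in\cP(M)\qquad\text{if }m\ge4.
\end{equation}

\subsection{Counting invariants}

\begin{proposition}\label{prop:count}
We have
\[
\dim\Big(\sum_{n,n'\le X}\cP(n,n')\Big)^{\Gamma[N]}\ll96^{\omega(N)}NX
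\qquad\text{and}\qquad
\dim\cP(n)^{\Gamma[N]}\le\psi(N)^2\sigma_0(n)^3.
\]
\end{proposition}

\begin{proof}
The closure of $\Gamma[N]$ in $\SL(\hat\Z)$ is $\prod_pK_p$, where $K_p$ consists of the matrices that are scalar modulo $p^e\,\|\,N$, $e\ge0$. Let $O_p(i)$ be the number of $K_p$-orbits on $\PP^1(\Z/p^i)^2$. We claim that for $t\ge0$
\begin{equation}\label{eq:orbits}
O_p(e+t)\le\psi(p^e)^2+4t\,p^{2e}.
\end{equation}
The group $K_p$ is normal and has $\psi(p^e)$ orbits on the first point. So we fix this point to be $(0:1)$ and count the orbits of its stabilizer on the second. The stabilizer contains $\mat ab0{1/a}$ whenever $a^2\equiv1$ and $b\equiv0\pmod{p^e}$. Hence the points $(1:u)$ form at most $p^e$ orbits.

The other points are $(u:1)$, with $u$ of additive order~$p^s$ and $0\le s<e+t$. For given~$s$ there are $\varphi(p^s)$ of them. They form at most $4\varphi(p^e)$ orbits, since the squares congruent to~$1$ modulo~$p^e$ have index at most $4\varphi(p^e)$ in~$\Z_p^\times$. The stabilizer thus has at most
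\[
p^e+\sum_{s<e}\varphi(p^s)+4t\varphi(p^e)=\psi(p^e)+4t\varphi(p^e)
\]
orbits, and~\eqref{eq:orbits} follows.

By Lemma~\ref{la:line}, $\cP(n)$ is a subquotient of $\mathcal C(nN)\otimes\mathcal C(nN)$. Since $1+4t\le(1+t)^3$, the second assertion follows from~\eqref{eq:orbits}.

For the first, let $U_1$ be the constants, let $U_{p^i}$ be the orthogonal complement of $\mathcal C(p^{i-1})$ in $\mathcal C(p^i)$, and put $U_a=\bigotimes_{p^i\|a}U_{p^i}$. Then $\mathcal C(n)=\bigoplus_{a\mid n}U_a$ and $\dim U_a\le a$. Our space is a subquotient of $\bigoplus_{a,b\le X}(U_a\otimes U_b)^{\Gamma[N]}$. The dimension of each summand is a product of local dimensions $d_p(i,j)=\dim(U_{p^i}\otimes U_{p^j})^{K_p}$. Up to symmetry there are three cases.
\begin{itemize}
\item If $i,j\le e$, then $d_p(i,j)\le p^{i+j}$.
\item If $i>\max(e,j)$, then $d_p(i,j)=0$. Indeed, the principal congruence subgroup of level $p^{i-1}$ lies in~$K_p$, acts trivially on $U_{p^j}$, and has no invariants in $U_{p^i}$.
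\item If $i=j=e+t$ with $t\ge1$, then $d_p(i,i)\le O_p(i)-\psi(p^e)^2\le4t\,p^{2e}$. If $p\nmid N$, then $O_p(1)=2$, so $d_p(1,1)=1$.
\end{itemize}
Let $\nu$ be the multiplicative function with $\nu(p^t)=4t$ for $t\ge1$, except that $\nu(p)=1$ for $p\nmid N$. A contributing pair has the form $(a,b)=(a_0c,b_0c)$ with $a_0=\gcd(a,N)$ and $b_0=\gcd(b,N)$. It contributes at most $a_0b_0\nu(c)$.

Write $\nu=1*\nu'$. Then $0\le\nu'(p^t)\le7$, and $\nu'(p)=0$ for $p\nmid N$. Hence $\sum_{c\le y}\nu(c)\le y\sum_c\nu'(c)/c\ll8^{\omega(N)}y$. The total is therefore
\[
\ll8^{\omega(N)}X\sum_{a_0,b_0\mid N}\min(a_0,b_0)\le8^{\omega(N)}X\Big(\sum_{a\mid N}\sqrt a\Big)^2\le96^{\omega(N)}NX.\qedhere
\]
\end{proof}

\section{Products of Eisenstein Series}

\subsection{Rankin convolutions}

We recall Rankin's formula \cite{Ran}, \cite[\S\S2--3]{Sh76}. For $F\in\rS_k(\Gamma_0(M^2))$, unfolding $E_m^\infty$ gives
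\begin{equation}\label{eq:unfold}
\big\langle F(\tau/M),P_\chi\big\rangle=c_1\sum_{n\ge1}\chi(n)a_F(n)\sigma_{l-1}(n)\,n^{-s}\Big|_{s=k-1},
\end{equation}
where $c_1\ne0$ does not depend on~$F$. The series converges absolutely at $k-1$ if $l<m$, and is continued analytically if $l=m$. If $N\mid M$ and $h\in\cH(N)$, then for $F=h^{[N]}$ its Euler product yields
\begin{equation}\label{eq:rankin}
\big\langle h^{[N]}(\tau/M),P_\chi\big\rangle=c_1\,\frac{L(h,\chi,k-1)\,L(h,\chi,m)}{L(\chi^2,m)}.
\end{equation}
The Euler product of $L(h,\chi,s)$ converges absolutely for $s>(k+1)/2$. So~\eqref{eq:rankin} is nonzero for every $\chi$ if $l<m$, and for $\chi$ as in~\eqref{eq:FH} if $l=m$.

\subsection{Proof of Theorem~\ref{thm:span}}

By Lemma~\ref{la:line}, $\cP=\bigcup_n\cP(n)$ is a vector space that contains every $\cP(n,n')$ and is stable under translation. For a prime $p\equiv1\pmod N$ consider the operator $T=T_{I,p}$ on $\rM_w(\Gamma(N))$. It acts on Eisenstein series by $p^{w/2}+p^{1-w/2}\ge p+1$. Its eigenvalues on cusp forms have absolute value at most $2\sqrt p<p+1$. So the projection to cusp forms is a polynomial in~$T$, and it preserves~$\cP$.

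Suppose that $0\ne f\in\rS_k(\Gamma[N])$ is orthogonal to~$\cP$. We may assume $N>1$. The span~$V$ of the translates of~$f$ is also orthogonal to~$\cP$, and it contains some $h^{[N]}$ by Proposition~\ref{prop:newforms}. Choose $D$ as in~\eqref{eq:FH}, and let $\chi$ be induced by $\chi_D$ modulo $M=N|D|$. By~\eqref{eq:rankin}, $V$ is not orthogonal to~$P_\chi$. If $m\ge4$, this contradicts~\eqref{eq:Pchi}.

If $l=m=2$, we reach the same contradiction once we know that $B(F,g)=\langle F,gE_2\rangle$ vanishes for $F\in V$ and $g\in\bigcup_n\cV_2(n)$. Since $(g|\alpha)(E_2|\alpha-E_2)\in\cP$, we have $B(F|\alpha,g|\alpha)=B(F,g)$. Take $T$ as above, in a common level~$N'$ of $F$ and~$g$. Its matrices form one double coset, which is stable under $\alpha\mapsto\alpha^\#$. Hence $B(F|T,g)=B(F,g|T)=(p+1)B(F,g)$. As $T-(p+1)$ is invertible on $V\cap\rS_4(\Gamma(N'))$, we get $B=0$.

So $\cP$ contains every $\rS_k(\Gamma[N])$. On the other hand, $E_{l,\xi}E_{m,\xi'}-E_{k,\xi\xi'}$ lies in some $\rS_k(\Gamma[n])$. The products $\xi\xi'$ span all locally constant functions on $\PP^1(\hat\Z)$, even if $\xi$ and $\xi'$ must have mean zero. To obtain the indicator function of a proper open compact subset, let both be~$1$ on it, and correct their means on two disjoint subsets of the complement. Thus
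\[
\cP=\bigcup_n\cV_k(n)\;\oplus\;\bigcup_N\rS_k(\Gamma[N]).
\]

A cusp form of type~$\rho$ has components in the second summand exactly when it takes values in~$\rho^+$. If an Eisenstein series of type $\rho$ has constant term~$v$, its translate by $\gamma\in\SL(\Z)$ has constant term $\rho(\gamma)v$. So its components lie in $\cV_k(n)$ exactly when $\Gamma_0(n)$ fixes~$v$. Lemma~\ref{la:scalar} finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:range}: The upper bound}

Let $0\ne f\in\rS_k(\Gamma[N])$, and choose $h$ as in Proposition~\ref{prop:newforms}(2). Put $M=N$ and let $\chi$ be the principal character modulo~$M$. Let $g\in\rS_k(\Gamma(M))$ be the cuspidal part of~$P_\chi$.

By~\eqref{eq:rankin}, some translate of~$f$ is not orthogonal to~$g$. So $f$ is not orthogonal to all translates of~$g$. Proposition~\ref{prop:sturm} provides an integral matrix~$\alpha$ of determinant $n\le kM/12$ with
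\[
\langle f,P_\chi|\alpha\rangle=\langle f,g|\alpha\rangle\ne0.
\]
We have $P_\chi|\alpha\in\cP(nM)$ by~\eqref{eq:Pchi} and Lemma~\ref{la:line}. Now apply Lemma~\ref{la:scalar}.\qed

\begin{proposition}\label{prop:central}
Let $l=k/2\ge4$. Let $D_0$ be such that every $h\in\cH(N)$ satisfies~\eqref{eq:FH} with some $|D|\le D_0$. Then $X(k,l,N)\le kN^2D_0^2/12$.
\end{proposition}

\begin{proof}
Repeat the argument with $M=N|D|$ and $\chi$ induced by~$\chi_D$.
\end{proof}

Bounds for the first nonvanishing twist, in the level and in the weight separately, are given in~\cite{HK}. For $N=1$, the recent preprint~\cite{Cen} states that one can take $D_0=1$. We use neither result.

\subsection{Proof of Theorems~\ref{thm:range} and~\ref{thm:single}: The lower bounds}

Here we only assume $k\ge6$. The index $r$ of $\Gamma[N]$ satisfies $r\gg N^3/2^{\omega(N)}$. For $N\ge2$ this group has no elliptic points and all its cusps have width~$N$. Hence $\dim\rS_k(\Gamma[N])=r\big(\frac{k-1}{12}-\frac1{2N}\big)\ge rk/36$. Including $N=1$, we find that
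\[
\dim\rS_k(\Gamma[N])\gg kN^3/2^{\omega(N)}
\]
whenever the space is nonzero. Lemma~\ref{la:scalar} and Proposition~\ref{prop:count} now give
\[
X\gg kN^2/192^{\omega(N)}\qquad\text{and}\qquad\sigma_0(N_0)^3\gg kN/5^{\omega(N)}\gg(kN)^{1/2}.
\]
The first is the lower bound in Theorem~\ref{thm:range}. We combine the second with Wigert's estimate $\log\sigma_0(n)\ll\log n/\log\log n$. For large~$kN$ this gives $\log N_0\gg\log(kN)\log\log N_0$, and hence $\log N_0\gg\log(kN)\log\log(kN)$.\qed

\subsection{Proof of Theorem~\ref{thm:single}: The upper bound}

\subsubsection*{Mean squares of Fourier coefficients}

For $F=\sum_{h\in\cH(L)}c_hh^{[L]}$ put $\lambda_F(n)=a_F(n)n^{(1-k)/2}$ and $\|F\|^2=\frac{3(4\pi)^k}{\pi(k-1)!}\langle F,F\rangle$.

\begin{lemma}\label{la:mean}
There is an absolute constant $A\ge1$ such that for $R\ge(kL)^A$ we have
\begin{align}
\sum_{n\le y}|\lambda_F(n)|^2&\gg y\,\|F\|^2&&(y\ge R),\label{eq:low}\\
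\sum_{n\le y}|\lambda_F(vn)|^2&\ll\sigma_0(v)^4\,(y+R)\,\|F\|^2&&(y>0,\ v\ge1).\label{eq:up}
\end{align}
\end{lemma}

\begin{proof}
The $h^{[L]}$ are mutually orthogonal, and there are $(kL)^{O(1)}$ of them. Keeping only the first Fourier term and the region $\operatorname{Im}\tau\ge1$ in the Petersson integral shows $\|h^{[L]}\|^2\gg(k\psi(L^2))^{-1}$.

Let $\lambda_h(n)=a_h(n)n^{(1-k)/2}$. The series $\sum_{(n,L)=1}\lambda_h(n)\lambda_{h'}(n)n^{-s}$ is $L(h\times h',s)/\zeta(2s)$ without the Euler factors at~$L$. We use Rankin--Selberg theory and the convexity bound \cite[Chapter~5]{IK}. The series is holomorphic for $\operatorname{Re}s\ge3/4$, except for a simple pole at~$1$ with residue $\|h^{[L]}\|^2$ when $h=h'$. Away from the pole it is at most $(kL(1+|s|))^{O(1)}$. For a fixed $W\in C_c^\infty(0,\infty)$, Mellin inversion therefore gives
\[
\sum_n|\lambda_F(n)|^2W(n/y)=\|F\|^2\Big(y\int W+O_W\big((kL)^{O(1)}y^{3/4}\big)\Big).
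\]
Take for $W$ a minorant and a majorant of the indicator function of $[1/2,1]$, and sum dyadically. This proves~\eqref{eq:low}, and~\eqref{eq:up} for $v=1$.

For general~$v$ we may assume $(v,L)=1$, since otherwise the sum is zero. Put $F_u=\sum c_h\lambda_h(u)h^{[L]}$. The Hecke relations give $\lambda_F(vn)=\sum_{t\mid(v,n)}\mu(t)\lambda_{F_{v/t}}(n/t)$, and Deligne's bound gives $\|F_u\|\le\sigma_0(u)\|F\|$. Now~\eqref{eq:up} follows from Minkowski's inequality.
\end{proof}

\subsubsection*{A modulus with few pseudosquares}

Given $x$ and an odd squarefree~$Q$, call an integer $v>x$ \emph{exceptional} in the following two cases: $v$ is a prime divisor of~$Q$; or there is $1\le u\le v^{10}$ with $(u,v)=1$ such that $uv$ is the square of a unit modulo~$Q$.

\begin{lemma}\label{la:sieve}
Let $x$ be sufficiently large and $Y=e^{30Ax}$. There is a squarefree~$Q$, with all prime factors greater than~$x$ and $\log Q\ll x\log x$, such that for every $V\le Y$ there are $O(V^{3/4})$ exceptional integers up to~$V$.
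\end{lemma}

\begin{proof}
Put $Z=x^{600}$, and let $J\ge Z/(2\log Z)$ be the number of primes in $(Z,2Z]$. Call a squarefree $j>1$ \emph{biased} if $\sum_{Z<p\le2Z}\big(\frac jp\big)\ge J/2$. We claim that for $x\le H\le Y^{11}$ the number $b(H)$ of biased $j\le H$ is $O(H^{1/100})$.

The symbols $\big(\frac j\cdot\big)$ are given on odd primes by distinct primitive characters of conductor at most~$4H$. Let $t$ be the least integer with $Z^t\ge16H^2$. The $t$th power of our sum is a character sum of length $(2Z)^t$, whose coefficients have square sum at most $t!\,J^t$. The large sieve inequality \cite[Theorem~7.13]{IK} gives
\[
b(H)\,(J/2)^{2t}\le\big(16H^2+(2Z)^t\big)\,t!\,J^t,\qquad\text{so}\qquad b(H)\le2\,(16\,t\log Z)^t.
\]
If $H\le Z$, then $t\le3$ and $b(H)\ll(\log x)^3$. If $H>Z$, then $Z^t\le16H^3$, so $16t\log Z\le x^2=Z^{1/300}$ and $b(H)\ll H^{1/100}$. This proves the claim.

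If a squarefree $j>1$ is not biased, then $\big(\frac jp\big)=1$ for fewer than $3J/4$ of our primes. Choose $r=\lfloor11\log Y/\log(4/3)\rfloor+1$ of them independently at random. The expected number of such $j\le Y^{11}$ that are residues modulo all chosen primes is less than~$1$. Fix a choice for which there is none, and let $Q$ be the product of the distinct primes chosen. Then $\log Q\le r\log2Z\ll x\log x$.

There are $O(x)$ prime divisors of~$Q$, and they exceed~$Z$, so they are negligible. Let $v\le V$ be exceptional because of some~$u$. The squarefree part $j$ of $uv$ is at most $V^{11}$, and it is $1$ or biased. Since $(u,v)=1$, the integer $v$ is a square times a divisor of~$j$. This leaves at most $V^{1/2}\sum_j\sigma_0(j)\ll V^{3/4}$ possibilities.
\end{proof}

\subsubsection*{Determination by quadratic twists}

Let $x=\log kN$ be large, and put $L=N\prod_{p\le x}p$. Then $kL\le kN\cdot4^x\le e^{3x}$, so Lemma~\ref{la:mean} holds with $R=e^{3Ax}$. Put $Y=R^{10}$, take $Q$ from Lemma~\ref{la:sieve}, and let $M=LQ$. We show that the pair $(n_0,n_0)$ with $n_0=L^5M^2$ is sufficient. Since $\log n_0\ll x\log x$, this proves the theorem.

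Suppose that $0\ne f\in\rS_k(\Gamma[N])\subseteq\rS_k(\Gamma[L])$ is orthogonal to $\cP(n_0)$. Proposition~\ref{prop:newforms}(1) gives a nonzero $F=\sum c_hh^{[L]}$ such that $F(\tau/M)$ is a combination of translates of~$f$ of determinant dividing $L^5M$. By adjunction, \eqref{eq:Pchi}, and Lemma~\ref{la:line}, it is orthogonal to $P_\chi$ for every real character $\chi$ modulo~$M$. So~\eqref{eq:unfold} yields
\[
\sum_{n'}\chi(n')\,\lambda_F(n')\,\sigma_{1-l}(n')\,n'^{-s}=0,\qquad s=\frac{m-l+1}2\ge\frac32.
\]
Fix $n$ prime to~$M$, multiply by $\chi(n)$, and sum over the characters induced by real characters modulo~$Q$. We obtain
\begin{equation}\label{eq:relation}
\sum_{\substack{(n',M)=1\\ nn'\text{ a square mod }Q}}\lambda_F(n')\,\sigma_{1-l}(n')\,n'^{-s}=0.
\end{equation}

Call $n\le Y$ \emph{regular} if it is prime to~$L$ and has no exceptional divisor. Such an~$n$ is prime to~$M$. For a term $n'\ne n$ of~\eqref{eq:relation} write $n=vt$ and $n'=ut$ with $(u,v)=1$. Then $uv$ is the square of a unit modulo~$Q$. Each of $u$ and~$v$ is prime to~$L$, so it equals~$1$ or exceeds~$x$. Since $v$ is not exceptional, it follows that $u>\max(x,v^{10})$. Moreover $\sigma_{1-l}(ut)\le\sigma_0(u)\sigma_{1-l}(vt)$. Hence
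\[
|\lambda_F(n)|\le\sum_{u>x}\ \sum_{\substack{v\mid n\\ v<u^{1/10}}}\sigma_0(u)\Big(\frac vu\Big)^{3/2}|\lambda_F(un/v)|.
\]
Minkowski's inequality and~\eqref{eq:up} give
\[
\Big(\sum_{n\text{ regular}}|\lambda_F(n)|^2\Big)^{1/2}\ll\sum_{u>x}\sigma_0(u)^3u^{-5/4}\,Y^{1/2}\|F\|\ll x^{-1/5}\,Y^{1/2}\|F\|.
\]

Every other $n\le Y$ with $\lambda_F(n)\ne0$ has an exceptional divisor~$v>x$. By~\eqref{eq:up}, Lemma~\ref{la:sieve}, and $\sigma_0(v)^4\ll v^{1/20}$, the sum of $|\lambda_F(n)|^2$ over these~$n$ is
\[
\ll\|F\|^2\sum_{\substack{v\le Y\\ v\text{ exceptional}}}\sigma_0(v)^4\Big(\frac Yv+R\Big)\ll\big(x^{-1/5}Y+RY^{4/5}\big)\|F\|^2.
\]
As $RY^{4/5}=Y/R$, we conclude that $\sum_{n\le Y}|\lambda_F(n)|^2\ll x^{-1/5}Y\|F\|^2$. For large~$x$ this contradicts~\eqref{eq:low}. By Lemma~\ref{la:scalar}, the pair $(n_0,n_0)$ is sufficient.\qed

\subsection{Examples: Levels 12 and 5}\label{ssec:examples}

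Let $\rho$ be induced from the even character $\chi_{12}=\chi_{-3}\chi_{-4}$ of $\Gamma_0(12)$. Given a multiple $N$ of~$12$, choose $a$ congruent to $-1$ modulo the $3$-part of~$N$ and to $1$ modulo the rest. A matrix congruent to $aI$ lies in $\Gamma[N]$ and acts by $\chi_{12}(a)=-1$. So $\rho^+=0$, and every $\rP_{n,n'}(\rho)$ vanishes. But $\rS_k(\rho)\cong\rS_k(\Gamma_0(12),\chi_{12})$ has dimension $2k-4$. Thus~\eqref{eq:WR} fails in every weight.

Next let $\rho$ be a three dimensional representation of $\SL(\Z)/\Gamma[5]\cong A_5$, acting by the rotations of an icosahedron. The matrix $\mat1101$ fixes an axis. The image of each $\Gamma_0(n)$ contains a dihedral group of order~$10$, which fixes no nonzero vector. So $\rE_k^\circ(\rho)=0\ne\rE_k(\rho)$, and the Eisenstein series in~\eqref{eq:WR} cannot be omitted.

The same type shows that Theorem~\ref{thm:range} needs the hypothesis $l\ne k/2$. There is a holomorphic Eisenstein series $G\ne0$ of weight~$2$ and type~$\rho$. The Rankin--Cohen bracket $2E_4G'-E_4'G\in\rS_8(\rho)$ is nonzero, because $E_4$ has no holomorphic square root.

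Take $l=m=4$ and indices less than~$20$. In the proof of Proposition~\ref{prop:count}, $\rho$ can occur only if $\max(a_0,b_0)=5$, and so only if $c\le3$. For these~$c$ the invariants of $U_c\otimes U_c$ are spanned by one symmetric tensor. Since $E_{4,\xi}E_{4,\xi'}$ is symmetric in $\xi$ and $\xi'$, the type $\rho$ would have to occur in $\operatorname{Sym}^2\mathcal C(5)$. This is a permutation representation whose stabilizers are dihedral groups of order~$10$ and Klein four groups. Neither fixes a nonzero vector of~$\rho$. Hence $X(8,4,5)\ge20>8\cdot5^2/12$.

\end{document}
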